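\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\HSC}{\mathrm{HSC}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[On the splitting theorem for K\"ahler manifolds]{On the splitting theorem for K\"ahler manifolds with non-negative holomorphic sectional curvature}
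\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete K\"ahler manifold with non-negative holomorphic sectional curvature and bounded scalar curvature splits isometrically if it contains a line. No sign is imposed on the Ricci curvature. We enlarge the line to a flat complex curve by conformal deformation, and then establish a maximum principle along this curve.
\end{abstract}

\maketitle

\section{Introduction}

A line in a Riemannian manifold is a unit-speed geodesic, defined on all of $\R$, which minimizes length between any two of its points. Under non-negative curvature a line is an extremal object, and one expects it to force rigidity. The model result is the splitting theorem, on which the structure theory of manifolds with $\Ric\geq0$ rests.

\begin{theorem}[Cheeger--Gromoll \cite{CG71}]
A complete Riemannian manifold with $\Ric\geq 0$ which contains a line is isometric to a product $\R\times N$.
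\end{theorem}

On a K\"ahler manifold there is a second natural positivity condition, which involves only the complex planes.

\begin{definition}
Let $(M,g,J)$ be a K\"ahler manifold. The holomorphic sectional curvature of a unit vector $e$ is $\HSC(e)=R(e,Je,Je,e)$. We write $\HSC\geq0$ if it is non-negative for all $e$.
\end{definition}

This condition does not control the sign of the Ricci curvature. Hitchin \cite{Hitchin75} found metrics with $\HSC>0$ on all Hirzebruch surfaces $\mathbb F_d$, although for $d\geq3$ none of their K\"ahler metrics has $\Ric\geq0$. Nevertheless, compact K\"ahler manifolds with $\HSC\geq0$ behave much like those with $\Ric\geq0$. By the work of Matsumura \cite{Matsumura22,Matsumura25} and Zhang--Zhang \cite{ZZ23}, their universal covers are products of a flat factor and a compact one. The proofs use complex algebraic geometry and depend on compactness. For complete manifolds, the closest result is the following.

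\begin{theorem}[Chu--Lee--Zhu \cite{CLZ25}]\label{Thm: mixed}
Let $M$ be a complete K\"ahler manifold with $\alpha\,\Ric(e,e)+\beta\,\HSC(e)\geq0$ for all unit vectors $e$, where $\alpha>0$ and $\alpha+\beta>0$. If $M$ contains a line, then it is isometric to a product $\R\times N$.
\end{theorem}

The assumption $\alpha>0$ is what makes the second variation elliptic in the proof. It is a real restriction: with Hitchin's metric and $d\geq3$, the product $\C\times\mathbb F_d$ has $\HSC\geq0$ but violates the hypothesis for every $\alpha>0$. This leaves the endpoint case $\alpha=0$.

\begin{question}\label{Q: splitting}
Does a complete K\"ahler manifold with $\HSC\geq0$ split if it contains a line?
\end{question}

Our main result answers this question affirmatively, in every dimension, for manifolds of bounded curvature.

\begin{theorem}\label{Thm: main}
Let $(M,g,J)$ be a complete connected K\"ahler manifold with $\HSC\geq0$ and bounded scalar curvature. If $M$ contains a line, then it is isometric to a product $\R\times N$, and its universal cover is holomorphically isometric to a product $\C\times M'$.
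\end{theorem}

Under $\HSC\geq0$, a bound on the scalar curvature is equivalent to a bound on the full curvature tensor (Lemma \ref{Lem: algebra}). Nothing is assumed about the injectivity radius, the derivatives of the curvature, the volume growth or the ends. We do not know whether the curvature bound can be removed, so Question \ref{Q: splitting} remains open for metrics of unbounded curvature.

\begin{corollary}\label{Cor: structure}
Let $M$ be a complete connected K\"ahler manifold with $\HSC\geq0$ and bounded scalar curvature.
\begin{enumerate}
\item[(i)] Its universal cover is holomorphically isometric to $\C^l\times X$, where $l\geq0$ and $X$ contains no line.
\item[(ii)] If $M$ is non-compact and $l=0$, then every loop in $M$ is freely homotopic to a loop outside any given compact set. This applies when $\HSC>0$ at one point.
\item[(iii)] If $M$ is compact, then $X$ is compact and $\pi_1(M)$ is virtually abelian.
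\end{enumerate}
\end{corollary}

Part (ii) is an analogue of a theorem of Sormani \cite{Sormani01} for Ricci curvature. Part (iii) is contained in \cite{Matsumura25}, where a more differential-geometric approach is asked for; the proof given here is Riemannian.

The first ingredient of Theorem \ref{Thm: main} is the existence of an extreme $\C$, which needs no curvature bound.

\begin{proposition}\label{Prop: extreme C}
Let $M$ be a complete K\"ahler manifold with $\HSC\geq0$, and let $\gamma$ be a line. Then there is a holomorphic, isometric and totally geodesic immersion $F:\C\to M$ with $F|_{\R}=\gamma$.
\end{proposition}

The idea comes from the work of Chu--Lee--Zhu \cite{CLZ26} on diameter rigidity. They attract minimizing geodesics by a conformal deformation and test the second variation only in the direction $J\gamma'$, and in this way they sweep out an extreme $\mathbb{CP}^1$. The deformation method goes back to \cite{Liu13,CEM19,CLZ25}. We apply it to lines.

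The main difficulty is to leave this curve, since the Laplacian comparison for the Busemann functions $b^\pm$ is not available. As a substitute we show that
\[
\Delta b\leq Ca^{1/3},\qquad\mbox{where }a=-\nabla^2b(J\nabla b,J\nabla b)\geq0\mbox{ and }b=b^\pm.
\]
This rests on a quantitative form of a lemma of Yang \cite{Yang17}. Up to errors, the non-negative function $b^++b^-$ is concave along the volume-preserving flow of $J\nabla b^+$, and $a$ measures its concavity. On the extreme $\C$ this flow runs along a complete geodesic. Integrating over a thin, infinitely long tube around that geodesic forces $b^++b^-$ to vanish there. The exponent $1/3$ is what allows the errors to be absorbed.

For other splitting theorems in K\"ahler and almost K\"ahler geometry, see \cite{NT03,NNP26,Wang26}. Further comparison results under holomorphic sectional curvature conditions, on holomorphic functions, ends, volume and eigenvalues, can be found in \cite{Liu16,BZ26,DS26,FWY26}.

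Section \ref{Sec: extreme C} contains the construction of the extreme $\C$, and Section \ref{Sec: maximum} the maximum principle. Theorem \ref{Thm: main} and Corollary \ref{Cor: structure} are deduced in Section \ref{Sec: main}. Auxiliary facts are gathered in Appendix \ref{Sec: app}.

\section{Construction of extreme $\C$}\label{Sec: extreme C}

In this section $(M,g,J)$ is a complete connected K\"ahler manifold of complex dimension $n$ with $\HSC\geq0$, and $\gamma$ is a line. We write $K(e,v)=R(v,e,e,v)$, and denote the index form along a geodesic $\sigma$ by
\[
I(W)=\int\big(|W'|^2-K(\sigma',W)\big)\dd t .
\]
Define
\[
b^\pm=\lim_{t\to+\infty}\big(d(\cdot,\gamma(\pm t))-t\big),\qquad u=b^++b^-,\qquad Z=\{u=0\}.
\]
The functions $b^\pm$ are $1$-Lipschitz, $u\geq0$, and the closed set $Z$ contains $\gamma$. For each $x\in M$ and each sign there is a ray $\sigma$ from $x$ with $b^\pm(\sigma(t))=b^\pm(x)-t$. Hence
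\begin{equation}\label{Eq: barrier}
b^\pm\leq b^\pm(x)-t+d(\cdot,\sigma(t))\quad\mbox{for all }t>0.
\end{equation}
Equality holds at $x$, and the right-hand side is smooth near $x$. In particular, $b^\pm$ are locally semiconcave.

\begin{lemma}\label{Lem: Z}
Let $z\in Z$. There is a line $\gamma_z\subset Z$ with $\gamma_z(0)=z$ and $b^\pm(\gamma_z(t))=b^\pm(z)\mp t$. The functions $b^\pm$ are differentiable at $z$, with $\nabla b^\pm(z)=\pm\nu(z)$, where $\nu(z)=-\gamma_z'(0)$. At points $x$ near $z$ where $b^\pm$ is differentiable,
\begin{equation}\label{Eq: gradient}
|\nabla b^\pm(x)\mp P\nu(z)|\leq Cd(x,z),
\end{equation}
where $P$ is parallel transport from $z$ to $x$ and $C$ is locally uniform in $z$. For fixed $z$, the left-hand side is $o(d(x,z))$.
\end{lemma}

\begin{proof}
Along the ray from $z$ associated with $b^+$ we have $b^-\geq-b^+=b^-(z)+t$. Equality holds because $b^-$ is $1$-Lipschitz. The same is true with the signs exchanged. The two rays therefore form a curve $\gamma_z$ with the stated properties, and it is a line because $b^+$ is $1$-Lipschitz.

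Next we show that $R(\cdot,\gamma_z')\gamma_z'=0$, by an argument used in \cite[Section 3]{CLZ25}. Let $\eta_\ell$ be a cut-off function equal to $1$ on $[-\ell,\ell]$ with $\int(\eta_\ell')^2\leq C/\ell$. Letting $\ell\to\infty$ in $I(\eta_\ell J\gamma_z')\geq0$ gives $\HSC(\gamma_z')\equiv0$. Lemma \ref{Lem: algebra}(i) then gives $\Ric(\gamma_z',\gamma_z')\geq0$. For a parallel orthonormal normal frame $\{e_i\}$, the non-negative numbers $I(\eta_\ell e_i)$ thus have sum at most $C/\ell$. By the Cauchy--Schwarz inequality for $I$, we obtain $\int R(e_i,\gamma_z',\gamma_z',W)\dd t=0$ for every compactly supported normal field $W$, as claimed.

It follows that $\rho_t^\pm=d(\cdot,\gamma_z(\pm t))-t$ has gradient $\pm\nu(z)$ and Hessian $t^{-1}(g-\nu\otimes\nu)$ at $z$. By \eqref{Eq: barrier} and $u\geq0$,
\[
-\rho_t^\mp\leq b^\pm-b^\pm(z)\leq\rho_t^\pm .
\]
Thus $b^\pm(\exp_zw)-b^\pm(z)\mp\langle\nu(z),w\rangle$ is $O(|w|^2)$ locally uniformly in $z$ (take $t=1$), and is $o(|w|^2)$ for fixed $z$ (let $t\to\infty$). Now apply Lemma \ref{Lem: semiconcave}(ii) in normal coordinates.
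\end{proof}

In particular, $\nu$ is locally Lipschitz on $Z$, and it is parallel along every $C^1$ curve contained in $Z$. We now use conformal deformation to show that $J\nu$ is tangent to $Z$.

\begin{proposition}\label{Prop: tangent}
Let $\Omega$ be an open ball in a coordinate chart with $\Omega\cap Z=\emptyset$, and let $z\in\partial\Omega\cap Z$ lie in the chart. Then $J\nu(z)$ is tangent to $\partial\Omega$.
\end{proposition}

\begin{proof}
After shrinking $\Omega$, we may assume that $\overline\Omega$ is compact in the chart and meets $Z$ only at $z$. Write $\Omega=\{\rho_0>0\}$ with $\rho_0=\varrho^2-|x-x_0|^2$, and suppose that $2c_0:=|\mathrm d\rho_0(J\nu(z))|>0$. For small $\delta>0$ put $\rho=\rho_0+\delta$ and $\Omega'=\{\rho>0\}$. The set $\overline{\Omega'}\cap Z$ shrinks to $z$ as $\delta\to0$. We can therefore fix $\delta<1/4$ such that
\begin{equation}\label{Eq: delta}
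\begin{gathered}
\rho\leq\delta\ \mbox{ and }\ |\mathrm d\rho(J\nu)|>c_0\quad\mbox{on }\overline{\Omega'}\cap Z,\\
(1-4\delta)c_0^2-8\delta^2\sup_{\Omega'}|\nabla^2\rho|\geq c_0^2/2 .
\end{gathered}
\end{equation}
Let $\psi=e^{-1/\rho}$ on $\Omega'$ and $\psi=0$ elsewhere. For small $\ve>0$, set
\[
\hat g=e^{-2\ve\psi}g,\qquad\ell=\ve^{-2}.
\]
Let $\hat\gamma$ be a minimizing $\hat g$-geodesic from $\gamma_z(-\ell)$ to $\gamma_z(\ell)$, parametrized by $\hat g$-arclength. Positive constants below do not depend on $\ve$.

Since $\psi(z)>0$, comparison with $\gamma_z$ gives $L_{\hat g}(\hat\gamma)\leq2\ell-2c_1\ve$ for some $c_1>0$. On the other hand,
\[
2\ell\leq L_g(\hat\gamma)\leq L_{\hat g}(\hat\gamma)+2\ve\int_{\hat\gamma}\psi\dd t .
\]
Hence
\begin{equation}\label{Eq: gain}
\int_{\hat\gamma}\psi\dd t\geq c_1 .
\end{equation}
Because $\hat\gamma$ is minimizing, its first and last visits to $\overline{\Omega'}$ are a time at most $C$ apart. So $L_g(\hat\gamma)\leq2\ell+C\ve$. The $1$-Lipschitz function $b^+$ drops by exactly $2\ell$ along $\hat\gamma$. Consequently, on every subsegment it drops by at least the $g$-length minus $C\ve$. As $u(\gamma_z(-\ell))=0$, this also gives $u\leq C\ve$ on $\hat\gamma$.

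It follows that, as $\ve\to0$, every limit of tangent vectors $\hat\gamma'$ at points of $\Omega'$ has the form $-\nu(z')$ with $z'\in\overline{\Omega'}\cap Z$. Let $\Pi$ be the plane spanned by $\hat\gamma'$ and $J\hat\gamma'$. On $\Omega'$ we have
\[
\nabla^2\psi=\psi\rho^{-4}\big((1-2\rho)\,\mathrm d\rho\otimes\mathrm d\rho+\rho^2\nabla^2\rho\big).
\]
For small $\ve$, \eqref{Eq: delta} then shows that along $\hat\gamma\cap\Omega'$,
\[
\rho\leq2\delta,\qquad\tr_\Pi\nabla^2\psi\geq\tfrac12c_0^2\,\psi\rho^{-4},\qquad|\nabla\psi|^2\leq C\psi\rho^{-4}.
\]

Apply the second variation formula to $\varphi J\hat\gamma'$. Here $\varphi=1$ between the first and last visits to $\overline{\Omega'}$, and $\varphi$ decreases linearly to $0$ at both endpoints. Since $J\hat\gamma'$ has constant length, it is orthogonal to its derivative. By Lemma \ref{Lem: conformal} and $\HSC\geq0$,
\[
0\leq\frac C\ell+\big(C\ve^2-\tfrac12c_0^2\ve\big)\int_{\hat\gamma\cap\Omega'}\psi\rho^{-4}\dd t .
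\]
For small $\ve$, \eqref{Eq: gain} bounds the right-hand side by $C\ve^2-\frac14c_0^2c_1\ve<0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{Lem: geodesic}
For each $z\in Z$ there is a geodesic $c:\R\to Z$ with $c(0)=z$ and $c'=-J\nu\circ c$.
\end{lemma}

\begin{proof}
In a chart, extend $-J\nu$ from $Z$ to a Lipschitz vector field. By Proposition \ref{Prop: tangent} and Theorem \ref{Thm: Bony}, its integral curves through points of $Z$ stay in $Z$. They have unit speed, $Z$ is closed and $M$ is complete, so they extend to all of $\R$. They are geodesics because $\nu$ is parallel along them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: extreme C}]
Take $z=\gamma(0)$, so that $\gamma_z=\gamma$, and define
\[
F(x+\sqrt{-1}y)=\exp_{c(y)}\big(-x\,\nu(c(y))\big)=\gamma_{c(y)}(x).
\]
This is a smooth map into $Z$, so $\partial_xF=-\nu\circ F$ is parallel along $F$. Then $\nabla_x\partial_yF=\nabla_y\partial_xF=0$. Since $\partial_yF=J\partial_xF$ when $x=0$, this identity holds everywhere. Thus $F$ is holomorphic and $\{\partial_xF,\partial_yF\}$ is a parallel orthonormal frame.
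\end{proof}

\section{Maximum principle along extreme $\C$}\label{Sec: maximum}

We keep the notation of Section \ref{Sec: extreme C} and assume in addition that $0\leq\HSC\leq1$. From now on $C$ depends only on $n$, and further dependence is shown by a subscript. The goal is the following.

\begin{proposition}\label{Prop: open}
The set $Z$ is open.
\end{proposition}

We begin with the substitute for the Laplacian comparison.

\begin{lemma}\label{Lem: Hessian}
Let $b=b^\pm$ have a second order expansion at $x$, with Hessian $A$. Put $e=-\nabla b(x)$ and $a=-A(Je,Je)$. Then $a\geq0$, and there are $C_1,C_2\geq1$, depending only on $n$, such that
\[
|A|\leq C_1a^{1/3}-C_2\Delta b,\qquad|A(Je,\cdot)|^2\leq C_1a\,(|A|+a^{1/3}).
\]
\end{lemma}

\begin{proof}
Let $\sigma$ be the ray in \eqref{Eq: barrier}, so that $\sigma'(0)=e$. We extend vectors at $x$ along $\sigma$ by parallel transport. The difference of the two sides of \eqref{Eq: barrier} is non-negative and vanishes along $\sigma|_{[0,t]}$, so $A(e,\cdot)=0$. By the index lemma,
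\begin{equation}\label{Eq: index}
A(W(0),W(0))\leq I(W)
\end{equation}
for every Lipschitz normal field $W$ with compact support in $[0,\infty)$. Put $h(t)=\HSC(\sigma'(t))$. Take $W=\tilde\varphi Je$, where $\tilde\varphi=1$ on $[0,\tau]$ and $\tilde\varphi$ then decays to $0$ arbitrarily slowly. This gives $\int_0^\tau h\leq a$ for all $\tau$, and in particular $a\geq0$.

Fix $\lambda>a^{1/3}$, and let $\tau=1/\lambda$ and $\varphi=(1-\lambda t)_+$. Then $\int(\varphi')^2=\lambda$ and $\int_0^\tau\sqrt h\leq\lambda$. On $V=\{e,Je\}^\perp$ consider the quadratic forms
\[
\begin{aligned}
P_t(v)&=K(e,v)+3K(e,Jv)+\sqrt h\,|v|^2\quad\mbox{(evaluated at }\sigma(t)),\\
S(v)&=5\lambda|v|^2-A(v,v)-3A(Jv,Jv).
\end{aligned}
\]
Lemma \ref{Lem: algebra}(i) gives $P_t\geq0$. Applying \eqref{Eq: index} to $\varphi v$ and $\varphi Jv$ gives $S\geq\int\varphi^2P_t\dd t\geq0$. Set
\[
\Sigma=\lambda+\tr\,S=(10n-9)\lambda-4a-4\Delta b .
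\]
A quadratic form $Q$ on $V$ is recovered from $\tilde Q(v)=Q(v)+3Q(Jv)$ through $8Q(v)=3\tilde Q(Jv)-\tilde Q(v)$. Hence, for unit $v\in V$,
\[
|A(v,v)|+\int\varphi^2\big(|K(e,v)|+|K(e,Jv)|+\sqrt h\big)\dd t\leq C\Sigma .
\]
By Lemma \ref{Lem: algebra}(ii) and the Cauchy--Schwarz inequality,
\[
\Big|\int\varphi\,R(v,e,e,Je)\dd t\Big|\leq C\Big(\Sigma\int_0^\tau h\Big)^{1/2}.
\]
Now use $W=\tilde\varphi Je+\theta\varphi v$ in \eqref{Eq: index}, with $\theta\in\R$. We get
\[
\begin{aligned}
-a+2\theta A(Je,v)+\theta^2A(v,v)
&\leq-\int_0^\tau h+C|\theta|\Big(\Sigma\int_0^\tau h\Big)^{1/2}+C\theta^2\Sigma\\
&\leq C\theta^2\Sigma .
\end{aligned}
\]
Since $\theta$ is arbitrary, $A(Je,v)^2\leq Ca\Sigma$. Altogether,
\[
|A|\leq C(\Sigma+4a)=C\big((10n-9)\lambda-4\Delta b\big)
\]
and $|A(Je,\cdot)|^2\leq Ca(a+\Sigma)\leq Ca(|A|+\lambda)$. Let $\lambda$ decrease to $a^{1/3}$.
\end{proof}

Fix $z\in Z$ and the geodesic $c$ of Lemma \ref{Lem: geodesic}. Let $E_1,\dots,E_{2n-1}$ be a parallel orthonormal normal frame along $c$. The curvature is bounded in terms of $n$. Hence for $r\in(0,1)$ small, depending only on $n$, the map
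\[
(y,w)\mapsto\exp_{c(y)}\Big(\sum w^iE_i(y)\Big)
\]
is a local diffeomorphism on the tube $\mathcal T=\R\times\{|w|<2r\}$. We pull back $g$, $J$ and $b^\pm$ to $\mathcal T$. Write $k=2n-2$ and $w=s\vartheta$, with $s=|w|$ and $\vartheta\in\mathbb S^k$. The $s$-curves are unit-speed geodesics with tangent $\partial_s=\nabla s$. For small $r$, the standard Jacobi field estimates give
\begin{equation}\label{Eq: tube}
\mathrm{dvol}=\cJ s^k\dd s\dd\vartheta\dd y,\quad\tfrac12\leq\cJ\leq2,\quad|\partial_s\log\cJ|\leq1,\quad|\nabla y|\leq2 .
\end{equation}
The value of $r$ will be fixed in Lemma \ref{Lem: integral}.

Let $f_j^\pm$ be the smooth approximations of $b^\pm$ on $\mathcal T$ from Lemma \ref{Lem: semiconcave}(i). All estimates below take place on a compact subset of $\mathcal T$, with $j$ large. Mostly omitting the index $j$, we put
\[
\begin{gathered}
A^\pm=\nabla^2f_j^\pm,\quad\xi^\pm=J\nabla f_j^\pm,\quad\xi=\xi^+,\quad u_j=f_j^++f_j^-,\quad p=\nabla u_j,\\
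a=|A^+(\xi^+,\xi^+)|+|A^-(\xi^-,\xi^-)|,\qquad\cA=|A^+|+|A^-|+a^{1/3}.
\end{gathered}
\]
Note that $|\xi^\pm|\leq2$, and that $\operatorname{div}\xi=0$ because $g$ is K\"ahler. The symbol $\cE_j$ denotes a non-negative function which tends to $0$ in $L^1_{\mathrm{loc}}$ as $j\to\infty$. It may change from line to line.

\begin{lemma}\label{Lem: smooth}
We have
\begin{align}
A^+(\xi^+,\xi^+)+A^-(\xi^-,\xi^-)&\leq-a+\cE_j,\label{Eq: s1}\\
\cA&\leq Ca^{1/3}-C_2\Delta u_j+\cE_j,\label{Eq: s2}\\
|A^\pm\xi^\pm|&\leq C\sqrt{a\cA}+\cE_j.\label{Eq: s3}
\end{align}
\end{lemma}

\begin{proof}
Take $C$ large, and let $\cE_j$ be the largest amount by which one of these inequalities fails without the error term. By Lemmas \ref{Lem: Hessian} and \ref{Lem: semiconcave}(i), $\cE_j\to0$ almost everywhere. On a compact set, $P^\pm=\Lambda g-A^\pm\geq0$ for some $\Lambda$ independent of $j$. Since $|P^\pm|\leq\tr P^\pm$ and $C_2\geq1$, the failure in \eqref{Eq: s1} and \eqref{Eq: s2} is at most $C_\Lambda$. Since $|P^\pm\xi^\pm|^2\leq P^\pm(\xi^\pm,\xi^\pm)|P^\pm|$ and $a\leq4\cA$, the failure in \eqref{Eq: s3} is at most $C_\Lambda(1+\sqrt\cA)$. As $\cA$ is bounded in $L^1_{\mathrm{loc}}$, the functions $\cE_j$ are bounded in $L^2_{\mathrm{loc}}$. They therefore tend to $0$ in $L^1_{\mathrm{loc}}$.
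\end{proof}

We next express the concavity of $u$ along $\xi$ through a bounded function which is almost decreasing along $\xi$. Fix $m>0$, and take $j$ so large that $u_j\geq-m/2$. Define
\[
U=u_j+m,\quad G=\sqrt{|p|^2+U^2},\quad B=\xi(u_j),\quad q=\frac B{G^2},\quad q_0=\frac B{U^2}.
\]
Fix a smooth, odd, non-decreasing function $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. For a constant $C_3\geq2$ to be chosen, set
\[
\Psi=C_3\arctan q-\zeta(q)\,|q_0|^{-1/4}.
\]
Since $|q_0|\geq|q|$ and $G\geq m/2$, the function $\Psi$ has the sign of $B$, and
\begin{equation}\label{Eq: Psi}
|\Psi|\leq C\min\{1,|q|\},\qquad m^2\Psi^2\leq C\,\Psi B .
\end{equation}

\begin{lemma}\label{Lem: monotone}
For a suitable $C_3=C_3(n)$ there is a function $D\geq0$ such that
\[
\xi(\Psi)\leq-\tfrac18D+C\cA+\cE_j,\qquad a^{1/3}\leq\kappa D+C_\kappa G\quad\mbox{for all }\kappa\in(0,1].
\]
The constants do not depend on $m$, although $\cE_j$ may.
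\end{lemma}

\begin{proof}
We have $B=\langle\nabla f_j^-,J\nabla f_j^+\rangle$ and $\xi+\xi^-=Jp$. Since $\nabla J=0$,
\[
\begin{aligned}
\xi(B)&=A^-(\xi,\xi)-A^+(\xi,\xi^-)\\
&=A^+(\xi,\xi)+A^-(\xi^-,\xi^-)-A^+(\xi,Jp)-2A^-(\xi^-,Jp)+A^-(Jp,Jp),\\
\nabla_\xi p&=A^+\xi-A^-\xi^-+A^-Jp .
\end{aligned}
\]
Lemma \ref{Lem: smooth} yields
\[
\begin{aligned}
|\xi(B)+a|&\leq C|p|\sqrt{a\cA}+|p|^2\cA+\cE_j,\\
|\nabla_\xi p|&\leq C\sqrt{a\cA}+|p|\cA+\cE_j .
\end{aligned}
\]
We insert these bounds into the identities
\[
\xi(q)=\frac{\xi(B)}{G^2}-2Uq^2-2q\frac{\langle p,\nabla_\xi p\rangle}{G^2},\qquad\xi(q_0)=\frac{\xi(B)}{U^2}-2Uq_0^2 .
\]
The functions $q$, $q_0$, $1/G$ and $1/U$ are bounded in terms of $m$, so the error terms remain of type $\cE_j$. Young's inequality gives
\begin{align}
\xi(q)&\leq-\frac a{2G^2}-2Uq^2+C(1+q^2)\cA+\cE_j,\label{Eq: q1}\\
|\xi(q)|&\leq C\Big(\frac a{G^2}+Uq^2+\cA\Big)+\cE_j\quad\mbox{where }|q|\leq2,\label{Eq: q2}\\
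\xi(q_0)&\leq-\frac a{2U^2}-2Uq_0^2+C\frac{G^2}{U^2}\cA+\cE_j.\label{Eq: q3}
\end{align}
Because $q$ and $q_0$ have the same sign,
\[
\xi(\Psi)=\frac{C_3\,\xi(q)}{1+q^2}-\zeta'(q)|q_0|^{-1/4}\xi(q)+\frac14|\zeta(q)|\,|q_0|^{-5/4}\xi(q_0).
\]
The second term is supported where $1\leq|q|\leq2$. By \eqref{Eq: q1} and \eqref{Eq: q2}, for $C_3$ large the first two terms add up to at most $-aG^{-2}\mathbf 1_{\{|q|\leq2\}}+C\cA+\cE_j$. For the third term we use \eqref{Eq: q3}, together with
\[
|q_0|^{-5/4}G^2/U^2=|q_0|^{-1/4}|q|^{-1}\leq1\quad\mbox{where }\zeta(q)\neq0 .
\]
This proves the first assertion with
\[
D=\begin{cases}aG^{-2}&\mbox{if }|q|\leq2,\\[1mm]|q_0|^{-5/4}aU^{-2}+U|q_0|^{3/4}&\mbox{if }|q|>2.\end{cases}
\]

For the second assertion we use $X^{1/3}Y^{2/3}\leq\kappa X+\kappa^{-1/2}Y$. If $|q|\leq2$, take $X=aG^{-2}$ and $Y=G$. If $|q|>2$, take $X=|q_0|^{-5/4}aU^{-2}$ and $Y=U|q_0|^{5/8}$, and note that $\kappa^{-1/2}|q_0|^{5/8}\leq\kappa|q_0|^{3/4}+C_\kappa$. In both cases $X^{1/3}Y^{2/3}=a^{1/3}$.
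\end{proof}

We integrate these inequalities against a weight which plays the role of Hopf's barrier. For $0\leq\delta<r$ define
\[
\chi_\delta=\big(\max\{s,\delta\}^{-k-1/2}-r^{-k-1/2}\big)_+,\qquad\mathrm d\mu=\chi_0\,\mathrm{dvol}.
\]
Then $\mu(\{|y|\leq T\})\leq CT$. For $T\geq1$, let $\eta_T=\eta_T(y)$ be a cut-off function which equals $1$ for $|y|\leq T$, vanishes for $|y|\geq2T$, and satisfies $|\eta_T'|\leq2/T$. Write
\[
[f]=\int f\,\eta_T\chi_\delta\,\mathrm{dvol}.
\]
As $j\to\infty$, $\Psi$ converges almost everywhere to the function $\Psi_\infty$ given by the same formula with $b^\pm$ in place of $f_j^\pm$. Put
\[
\cB(T,m)=\frac1T\int_{T\leq|y|\leq2T}\big(|\Psi_\infty|+|\nabla u|\big)\dd\mu\leq C .
\]
We only use those $\delta>0$ for which $\nabla f_j^\pm\to\nabla b^\pm$ almost everywhere on $\{s=\delta\}$. By Fubini's theorem, this holds for almost every $\delta$. With $T$ and $m$ fixed, $o(1)$ denotes a quantity whose absolute value has $\lim_{\delta\to0}\limsup_{j\to\infty}$ equal to zero.

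\begin{lemma}\label{Lem: integral}
For a suitable $r=r(n)$, and for all $T\geq1$ and $m>0$,
\begin{gather}
\int_{|y|\leq T}(u+|\nabla u|)\dd\mu\leq C\big(mT+\cB(T,m)\big),\label{Eq: main1}\\
\big[\,|\xi(\Psi)|\,\big]+\int|\xi(\eta_T\chi_\delta)|\,\mathrm{dvol}\leq C(1+mT)+o(1).\label{Eq: main2}
\end{gather}
\end{lemma}

\begin{proof}
Abbreviate $\chi=\chi_\delta$, $\eta=\eta_T$ and $\cB=\cB(T,m)$, and let $\theta=\langle\xi,\partial_s\rangle$. Along the $s$-curves,
\begin{equation}\label{Eq: radial}
|\partial_s\theta|\leq\cA,\qquad|\nabla_{\partial_s}p|\leq\cA,\qquad|\partial_su_j|\leq|p| .
\end{equation}
The vector $J\nu=-c'$ is orthogonal to the $s$-curves. So \eqref{Eq: gradient} and the semiconcavity of $u$ show that, on $\{s=\delta,\,|y|\leq2T\}$ with $\delta$ small,
\begin{equation}\label{Eq: initial}
\lim_{j\to\infty}(|\theta|+|p|)\leq C'\delta\ \mbox{ almost everywhere},\qquad0\leq u\leq C'\delta^2 .
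\end{equation}
Here $C'$ may depend on $T$ and $M$, but not on $\delta$. Direct computation gives, for $\delta\leq t\leq r$,
\begin{equation}\label{Eq: Hardy}
\int_t^r|\chi'|s^k\dd s\leq(2k+1)\chi(t)t^k,\qquad\int_t^r\chi s^k\dd s\leq r\chi(t)t^k .
\end{equation}

Integrate \eqref{Eq: radial} from $s=\delta$, and use \eqref{Eq: tube}, \eqref{Eq: Hardy} and Fubini's theorem. Since $\xi(\chi)=\chi'\theta$ and $G\leq|p|+|u_j|+m$, we obtain
\begin{align}
\int\eta|\xi(\chi)|\,\mathrm{dvol}&\leq C[\cA]+o(1),\label{Eq: i1}\\
[G]&\leq Cr[\cA]+CmT+o(1).\label{Eq: i2}
\end{align}
Indeed, by \eqref{Eq: initial} the values at $s=\delta$ contribute $O(\delta^{1/2})$ as $j\to\infty$. So does the region $\{s\leq\delta\}$, where $G$ is bounded.

Next,
\[
-[\Delta u_j]=\int\chi\langle\nabla\eta,p\rangle\,\mathrm{dvol}-\Big(k+\frac12\Big)\iint\eta\int_\delta^rs^{-3/2}\cJ\,\partial_su_j\dd s\dd\vartheta\dd y .
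\]
The first term is at most $C\cB+o(1)$. In the second, integrate by parts in $s$ and let $j\to\infty$. Since $u\geq0$ and $s^{-3/2}\cJ$ is decreasing in $s$, only the boundary term at $s=\delta$ can be positive. It is $O(\delta^{1/2})$ by \eqref{Eq: initial}. Thus \eqref{Eq: s2} gives
\begin{equation}\label{Eq: i3}
[\cA]\leq C[a^{1/3}]+C\cB+o(1).
\end{equation}
Moreover, $\operatorname{div}\xi=0$, \eqref{Eq: Psi} and \eqref{Eq: i1} give
\begin{equation}\label{Eq: i4}
-[\xi(\Psi)]=\int\Psi\,\xi(\eta\chi)\,\mathrm{dvol}\leq C[\cA]+C\cB+o(1).
\end{equation}

By Lemma \ref{Lem: monotone} and \eqref{Eq: i4}, we have $[D]\leq C[\cA]+C\cB+o(1)$. Combining this with \eqref{Eq: i2}, \eqref{Eq: i3} and $a^{1/3}\leq\kappa D+C_\kappa G$, we find
\[
[\cA]\leq(C\kappa+C_\kappa r)[\cA]+C_\kappa(mT+\cB)+o(1),
\]
where the constants do not depend on $r$. Choose first $\kappa$ and then $r$, both depending only on $n$, so that $C\kappa+C_\kappa r\leq1/2$. Then
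\[
[\cA]\leq C(mT+\cB)+o(1).
\]
Now \eqref{Eq: main1} follows from \eqref{Eq: i2} on letting $j\to\infty$ and then $\delta\to0$. Lemma \ref{Lem: monotone} also gives $|\xi(\Psi)|\leq-\xi(\Psi)+C\cA+\cE_j$. Hence \eqref{Eq: main2} follows from \eqref{Eq: i1} and \eqref{Eq: i4}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: open}]
Taking $m=1/T$ in \eqref{Eq: main1} and letting $T\to\infty$, we see that
\begin{equation}\label{Eq: finite}
\int_{\mathcal T}(u+|\nabla u|)\dd\mu<\infty .
\end{equation}
Now fix $\tau\in(0,1)$ and take $m=\tau/T$. We claim that $\cB(T,m)\to0$ as $T\to\infty$.

For $\ve>0$, let $\phi=\min\{u_j,\ve m\}$. When $j$ is large, $|\phi|\leq\ve m$ on the support of $\eta_{2T}\chi_\delta$. Integrating by parts and using \eqref{Eq: main2} with $2T$ in place of $T$, we get
\[
\begin{aligned}
\int\eta_{2T}\chi_\delta\Psi\,\xi(\phi)\,\mathrm{dvol}
&=-\int\phi\,\big(\eta_{2T}\chi_\delta\,\xi(\Psi)+\Psi\,\xi(\eta_{2T}\chi_\delta)\big)\,\mathrm{dvol}\\
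&\leq C\ve m+o(1).
\end{aligned}
\]
Almost everywhere, $\xi(\phi)=B\,\mathbf 1_{\{u_j<\ve m\}}$. By \eqref{Eq: Psi} and Fatou's lemma,
\[
\int_{\{|y|\leq2T,\ u<\ve m\}}\Psi_\infty^2\dd\mu\leq\frac{C\ve}m .
\]
On the set $\{u\geq\ve m\}$ we use $|\Psi_\infty|\leq C$ and Markov's inequality. Since $mT=\tau$,
\[
\frac1T\int_{T\leq|y|\leq2T}\Psi_\infty^2\dd\mu\leq\frac{C\ve}\tau+\frac C{\ve\tau}\int_{|y|\geq T}u\dd\mu .
\]
Let $T\to\infty$ and then $\ve\to0$. By \eqref{Eq: finite}, the left-hand side tends to $0$. The claim follows from the Cauchy--Schwarz inequality and one more use of \eqref{Eq: finite}.

Returning to \eqref{Eq: main1}, we obtain $\int_{\mathcal T}u\dd\mu\leq C\tau$ for every $\tau\in(0,1)$. Hence $u=0$ on $\{s<r\}$. The image of this set in $M$ is a neighborhood of $z$.
\end{proof}

\section{Proof of main results}\label{Sec: main}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
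By Lemma \ref{Lem: algebra}(iii), we may rescale so that $0\leq\HSC\leq1$. The set $Z$ is non-empty and closed, and it is open by Proposition \ref{Prop: open}. So $Z=M$. Lemma \ref{Lem: Z} then shows that $\nu=\nabla b^+$ is a parallel unit vector field on $M$. Its flow gives an isometry $\R\times\{b^+=0\}\to M$. The field $J\nu$ is parallel as well. On the universal cover, de Rham's theorem splits off the flat $J$-invariant factor spanned by $\nu$ and $J\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: structure}]
The hypotheses pass to coverings and to K\"ahler factors. Thus (i) follows by applying Theorem \ref{Thm: main} repeatedly to the universal cover $\widetilde M$. If $\HSC>0$ at one point, then clearly $l=0$.

For (ii) we follow \cite{Sormani01}. Let $\sigma$ be a ray in $M$, let $\tilde\sigma$ be a lift, and let $h$ be a deck transformation corresponding to the given loop. A minimizing segment from $\tilde\sigma(t)$ to $h\tilde\sigma(t)$ projects to a loop based at $\sigma(t)$ in the required free homotopy class. Suppose these loops meet a fixed compact set for a sequence $t\to\infty$. After deck transformations, the segments meet a fixed compact subset of $\widetilde M$ while both endpoints go to infinity. They subconverge to a line, which is impossible when $l=0$.

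For (iii) we argue as in \cite{CG71}. The lines of $\C^l\times X$ are exactly those of the flat factor, so isometries preserve the product structure. Hence the isometry group of $X$ acts cocompactly. If $X$ were non-compact, translating longer and longer segments would produce a line. So $X$ is compact. The group $\pi_1(M)$ then acts properly and cocompactly on $\C^l$, and it is virtually abelian by Bieberbach's theorem.
\end{proof}

\appendix

\section{Preliminary results}\label{Sec: app}

\subsection{Holomorphic sectional curvature}
The case $h=0$ of part (i) below is essentially the observation of Yang \cite[Lemma 4.1]{Yang17}.

\begin{lemma}\label{Lem: algebra}
Suppose $\HSC\geq0$ at a point of a K\"ahler manifold. Let $e,v$ be unit vectors at this point with $v\perp e,Je$, and put $h=\HSC(e)$.
\begin{enumerate}
\item[(i)] We have $K(e,v)+3K(e,Jv)\geq-\sqrt{h\cdot\HSC(v)}$.
\item[(ii)] If $\HSC\leq1$, then $R(v,e,e,Je)^2\leq Ch\big(|K(e,v)|+|K(e,Jv)|+\sqrt h\big)$.
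\item[(iii)] The norm of the curvature tensor is at most $C(n)$ times the scalar curvature.
\end{enumerate}
\end{lemma}

\begin{proof}
For $X=e+sv$, the K\"ahler symmetries give
\[
0\leq P(s):=R(X,JX,JX,X)=h+c_1s+c_2s^2+c_3s^3+c_4s^4,
\]
where
\[
c_1=4R(Jv,e,e,Je),\quad c_2=2K(e,v)+6K(e,Jv),\quad c_4=\HSC(v).
\]
From $P(s)+P(-s)\geq0$ we get $c_2\geq-2\sqrt{hc_4}$, which is (i).

If $h=0$, then $c_1=0$. Otherwise we use
\[
0\leq8P(s)+P(-2s)=9h+6c_1s+12c_2s^2+24c_4s^4
\]
with $s^2=h/(|c_2|+\sqrt h)$ and $c_1s\leq0$. If $c_4\leq1$, this gives $6|c_1s|\leq45h$, and so $c_1^2\leq Ch(|c_2|+\sqrt h)$. Replacing $v$ by $Jv$ proves (ii).

Finally, by Berger's formula the scalar curvature is a positive multiple of the average of $\HSC=|\HSC|$ over the unit sphere. The average of $|\HSC|$ is a norm on the finite-dimensional space of K\"ahler curvature tensors. This proves (iii).
\end{proof}

\subsection{Semiconcave functions}

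\begin{lemma}\label{Lem: semiconcave}
\begin{enumerate}
\item[(i)] Let $f$ be $1$-Lipschitz and locally semiconcave on a Riemannian manifold. Then $f$ has a second order expansion almost everywhere. There are smooth functions $f_j\to f$, locally uniformly, with $\nabla f_j\to\nabla f$ and $\nabla^2f_j\to\nabla^2f$ almost everywhere. On each compact set, for large $j$, we have $|\nabla f_j|\leq2$, $\nabla^2f_j\leq\Lambda g$ and $\int|\nabla^2f_j|\leq\Lambda$, with $\Lambda$ independent of $j$.
\item[(ii)] Let $f-\Lambda|x|^2$ be concave and $|f|\leq\kappa\varrho^2$ on the Euclidean ball $B_{2\varrho}$. Then $|\nabla f|\leq(2\kappa/\tau+\Lambda\tau)\varrho$ for all $\tau\in(0,1]$ at the points of $B_\varrho$ where $f$ is differentiable.
\end{enumerate}
\end{lemma}

\begin{proof}
In a chart, the distributional Hessian of $f$ is a Radon measure bounded from above. The density of its absolutely continuous part gives the second order expansion almost everywhere (Alexandrov's theorem, see \cite[Chapter 6]{EG15}). The mollifications of a Radon measure converge almost everywhere to this density. So mollifying in charts and patching with a partition of unity proves (i). For (ii), use $f(x-tv)\leq f(x)-t|\nabla f(x)|+\Lambda t^2$, where $v$ is the direction of $\nabla f(x)$ and $t=\tau\varrho$.
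\end{proof}

\subsection{Conformal deformation and invariant sets}
The following standard formulas are recorded in \cite[Appendix A]{CLZ26}.

\begin{lemma}\label{Lem: conformal}
Let $(M,g,J)$ be K\"ahler and $\hat g=e^{-2\phi}g$. Then $|\widehat\nabla J|_{\hat g}\leq C(n)e^\phi|\nabla\phi|_g$, and the sectional curvatures of a plane $\Pi$ satisfy
\[
\widehat K(\Pi)=e^{2\phi}\big(K(\Pi)+\tr_\Pi\nabla^2\phi-|\nabla_{\Pi^\perp}\phi|^2\big).
\]
\end{lemma}

\begin{theorem}[Bony {\cite[Th\'eor\`eme 2.1]{Bony69}}]\label{Thm: Bony}
Let $Z$ be a relatively closed subset of an open set $O\subset\R^d$, and let $Y$ be a Lipschitz vector field on $O$. Suppose that $Y(z)$ is tangent to $\partial\Omega$ whenever $\Omega\subset O\setminus Z$ is an open ball and $z\in\partial\Omega\cap Z$. Then every integral curve of $Y$ which meets $Z$ is contained in $Z$.
\end{theorem}

\end{document}
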